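\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ud}{\mathrm d}
\newcommand{\Sem}{\mathsf S}
\newcommand{\RKH}{\mathsf R}
\newcommand{\cSem}{\mathsf{cS}}
\newcommand{\FV}{\mathsf{FV}}
\newcommand{\cFV}{\mathsf{cFV}}
\newcommand{\cMloc}{\mathsf{cM_{loc}}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\dnorm}[1]{\lceil\!\lceil #1 \rceil\!\rceil}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

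\title[A variational proof of the isomorphism theorem]{A variational proof of the isomorphism theorem for stochastic integrals with arbitrarily many continuous integrators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a family of continuous semimartingales, indexed by an arbitrary set, with drifts $A$ and covariations $C$. By a theorem of Kardaras, taking covariations with $P$ maps the closed space $\Sem(P)$ of stochastic integrals bijectively onto a space $\RKH(C)$, built from $C$ alone, exactly when $A \in \RKH(C)$; the map is then a topological isomorphism with an explicit inverse. We give a short proof of the whole statement. The squared norm of $\RKH(C)$ is written as the supremum of a quadratic functional of bounded integrands. When the supremum is finite, a maximising sequence produces the required integral. When it is infinite, the same sequence, rescaled, rules out bijectivity through the open mapping theorem. Finite index sets need no separate treatment.
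\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Discussion}

Stochastic integrals with respect to finitely many semimartingales form a closed space in the topology of \cite{Emery}; see \cite{Memin}. For an infinite family $P = (P_i; \, i \in I)$, the integrals that involve finitely many components need not form a closed space, and one passes to their closure $\Sem(P)$. The problem is then to say what the elements of $\Sem(P)$ are. It arises in models of bond markets and of large financial markets, as in \cite{DDP} and \cite{CKT}.

For continuous integrators $P_i = A_i + M_i$, the problem was solved by Kardaras \cite{Kar}. He describes an integral $Z$ by its covariations $([Z, P_i]; \, i \in I)$. These lie in a dynamic version $\RKH(C)$ of the reproducing kernel Hilbert space (rkHs) of the kernel $C_{ij} = [P_i, P_j]$. His main result, \cite[Theorem 2.3]{Kar},\footnote{Statement numbers, and all comparisons with \cite{Kar}, refer to the arXiv version.} says that this description is a bijection from $\Sem(P)$ to $\RKH(C)$ if and only if the \emph{structural condition} $A \in \RKH(C)$ holds. In that case the bijection is a homeomorphism, and there is a formula for its inverse.

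The proof in \cite{Kar}, the only one known to us, works upwards from finite dimensions. It uses projections between rkHs and a lemma on directed families of nondecreasing processes to construct the norm of $\RKH(C)$. It treats local martingales first for finite and then for general $I$, by vector stochastic integration and Kunita--Watanabe decompositions, and makes both passes again in the presence of drift. For necessity, it removes a singular part of the drift, and then assembles an element of $\RKH(C)$ outside the range from a series of integrals carried by disjoint predictable sets.

\subsection*{Contribution}

We prove the same theorem, under the same hypotheses, from the functional
\[
Q^F_h = 2 \, h \cdot F - [h \cdot M, h \cdot M],
\]
where the integrand $h$ is bounded and has finitely many nonzero components. There are three steps.

\begin{enumerate}
\item The squared norm of $F$ is the supremum of $Q^F_h$ over $h$, whether finite or not (Lemma \ref{lem:var}).
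\item If it is finite, the parallelogram law makes $h \cdot M$ converge along a maximising sequence, and the limit has covariations $F$. This settles the local martingale case (Proposition \ref{prop:mart}).
\item If $A \in \RKH(C)$, one explicit homeomorphism carries $\Sem(M)$ onto $\Sem(P)$. If not, rescaling a maximising sequence gives integrals whose martingale parts tend to zero while their drifts do not, and the open mapping theorem excludes bijectivity (Theorem \ref{thm:main}).
\end{enumerate}

Only definitions are taken over from \cite{Kar}; none of its results is used. Nor do we use rkHs theory, vector stochastic integration and its closedness theorem, the Kunita--Watanabe decomposition, or any splitting of the drift. Path continuity of the norm comes out as a by-product. The one added tool is the open mapping theorem. Its price is that, when $A \notin \RKH(C)$, no specific process violating injectivity or surjectivity is exhibited.

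The ingredients have precedents. Step (1) rests on the Legendre transform of a quadratic form, familiar in finance as the maximal growth rate; see \cite{KK}. Step (2) is the classical variational proof of the Riesz representation theorem, run with convergence in probability. Identifying integrals by their covariations goes back to \cite{KW}, and Riesz theorems for random inner products can be found in \cite{Guo} and \cite{Gigli}. The homeomorphism in step (3) is Girsanov's transformation, without a change of measure. A closed graph argument comparing drifts with martingale parts appears, for finitely many integrators and $L^2$-norms, in \cite{DMSSS}. Finally, damping an integrand by the quadratic variation of its integral is a device from the proof in \cite{Kar}.

\subsection*{Applications to Mathematical Finance}

The rescaled sequence of step (3) also gives a quick derivation of the link, due to \cite{Kar}, between the structural condition and market viability. This is recorded in Section \ref{sec:fin}, which the main proof does not need.

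\subsection*{Notation}

We work on a probability space with a right-continuous filtration indexed by $\bR_+$, and ignore $\bP$-null sets. The classes of continuous adapted finite variation processes, continuous local martingales and continuous semimartingales, all starting from zero, are $\cFV$, $\cMloc$ and $\cSem = \cFV \oplus \cMloc$. We write $[Z] = [Z, Z]$ and $\Var(B) = \int_0^\cdot |\ud B|$.

Throughout, $I$ is any nonempty set, $P \in \cSem^I$ is fixed, and
\[
P_i = A_i + M_i, \qquad A_i \in \cFV, \quad M_i \in \cMloc, \qquad C_{ij} = [M_i, M_j].
\]
Let $\cH$ be the vector space of families $h = (h_i; \, i \in I)$ of bounded predictable processes, all but finitely many equal to zero. For $X \in \cSem^I$, put $h \cdot X = \sum_{i \in I} \int_0^\cdot h_i \, \ud X_i$, a finite sum of scalar integrals. We use the basic rules of scalar stochastic calculus, including the Kunita--Watanabe inequality \cite[Chapter IV]{RY}:
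\begin{equation} \label{eq:KW}
\Var([Z, N]) \leq [Z]^{1/2} [N]^{1/2}, \qquad Z, N \in \cSem.
\end{equation}
We also use that, if $B, O \in \cFV$ with $O$ nondecreasing and $\ud B \ll \ud O$, then $\ud B / \ud O$ has a predictable version \cite[Proposition I.3.13]{JS}.

\section{The Stochastic Aggregate rkHs in Variational Form}

\subsection{The space of integrands} \label{subsec:def}

We recall the definition from \cite[\S 1.2 and \S 1.4]{Kar}. Fix $F \in \cFV^I$ and a nonempty finite set $J \subseteq I$. With the clock $O = \sum_{j \in J} (C_{jj} + \Var(F_j))$, write
\[
C_{ij} = \int_0^\cdot c_{ij} \, \ud O, \qquad F_j = \int_0^\cdot f_j \, \ud O, \qquad i, j \in J,
\]
where $c$ and $f$ are predictable and the matrix $c$ is symmetric and positive semidefinite. Let $|\cdot|$ and $|\cdot|_1$ be the Euclidean and $\ell^1$ norms of $\bR^J$. For $n \in \bN$, set
\[
\theta^n = \big( c + n^{-1} |f|_1 \, \mathsf{id} \big)^{-1} f \ \text{ on } \{f \neq 0\}, \qquad \theta^n = 0 \ \text{ on } \{f = 0\}.
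\]
This process is predictable, and $|\theta^n| \leq n$ because $|f| \leq |f|_1$. With $q(x) = 2 \inner{x}{f} - \inner{x}{c x}$, completing the square gives
\begin{equation} \label{eq:square}
\inner{\theta^n}{f} = \max_{x \in \bR^J} \big( q(x) - n^{-1} |f|_1 |x|^2 \big), \quad \text{with the maximum attained at } x = \theta^n.
\end{equation}
In particular, $\inner{\theta^n}{f}$ is nonnegative and nondecreasing in $n$.\footnote{Its limit is $\sup_x q(x)$. This equals $\inner{\theta}{c \theta}$ if $f = c \theta$, and $\infty$ if $f$ is not in the range of $c$; it is the squared norm of $f$ in the rkHs of $c$.}

\begin{definition}
For $T \in \bR_+$, let
\[
V^F_J(T) = \lim_{n \to \infty} \int_0^T \inner{\theta^n}{f} \, \ud O, \qquad V^F(T) = \esssup_{J \subseteq I \text{ finite}} V^F_J(T).
\]
The \textbf{stochastic aggregate rkHs} $\RKH(C)$ consists of those $F \in \cFV^I$ for which $V^F(T) < \infty$ for every $T \in \bR_+$.
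\end{definition}

The notation of \cite{Kar} for $V^F(T)$ is $\int_0^T \| \ud F \|^2_{\ud C}$. This quantity is nondecreasing in $T$.

\subsection{A variational formula}

For $F \in \cFV^I$ and $h \in \cH$, define
\[
Q^F_h = 2 \, h \cdot F - [h \cdot M].
\]

\begin{lemma} \label{lem:var}
For every $F \in \cFV^I$,
\begin{equation} \label{eq:var}
V^F(T) = \esssup_{h \in \cH} Q^F_h(T), \qquad T \in \bR_+.
\end{equation}
Moreover, some sequence $(h^n)$ in $\cH$ satisfies $Q^F_{h^n}(T) \uparrow V^F(T)$ for all $T \in \bQ_+$.
\end{lemma}

\begin{proof}
If $h \in \cH$ vanishes outside the finite set $J$, then $Q^F_h = \int_0^\cdot q(h) \, \ud O$ in the notation of \S \ref{subsec:def}. Extended by zero outside $J$, the process $\theta^n$ belongs to $\cH$. Integrating \eqref{eq:square} therefore gives
\[
Q^F_h(T) - \frac{1}{n} \int_0^T |f|_1 |h|^2 \, \ud O \ \leq \ \int_0^T \inner{\theta^n}{f} \, \ud O \ \leq \ Q^F_{\theta^n}(T).
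\]
The first integral is finite, since $h$ is bounded. As $n \to \infty$, we get $Q^F_h(T) \leq V^F_J(T) \leq \esssup_{k \in \cH} Q^F_k(T)$. Varying $h$ and $J$ proves \eqref{eq:var}.

Given $h, k \in \cH$, take a finite $J$ outside which both vanish. Let $g \in \cH$ equal $h$ on the predictable set $\{q(h) \geq q(k)\}$, and $k$ elsewhere. Then $Q^F_g \geq Q^F_h \vee Q^F_k$ at all times. An essential supremum is the supremum of a countable subfamily, so there are $k^1, k^2, \ldots$ in $\cH$ with $\sup_n Q^F_{k^n}(T) = V^F(T)$ for all $T \in \bQ_+$. Put $h^1 = k^1$, and obtain $h^{n+1}$ by combining $h^n$ and $k^{n+1}$ as just described.
\end{proof}

We call such a sequence $(h^n)$ \textbf{maximising for $F$}.

\section{Extended Stochastic Integrals and Their Covariations}

\subsection{The topology}

As in \cite[\S 2.1]{Kar}, the space $\cSem$ carries the translation-invariant metric generated by
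\[
\dnorm{B + L}_{\cSem} = \dnorm{B}_{\FV} + \dnorm{[L]^{1/2}}_{\FV}, \qquad \dnorm{B}_{\FV} = \sum_{m \in \bN} 2^{-m} \, \bE \big[ 1 \wedge \Var(B)(m) \big],
\]
for $B \in \cFV$ and $L \in \cMloc$. Thus $B^n + L^n \to 0$ means that $\Var(B^n)(T) + [L^n](T) \to 0$ in probability for every $T$. It is classical that $\cSem$ is an $F$-space, that is, a topological vector space with a complete translation-invariant metric; see \cite{Emery, Memin}.\footnote{A Cauchy sequence in $\cFV$ has a subsequence that converges almost surely in variation on compact intervals. On $\cMloc$ the topology is that of locally uniform convergence in probability, and such limits of continuous local martingales are again continuous local martingales.} Its closed subspaces are $F$-spaces too. We need the open mapping theorem in the following form, which does not assume local convexity \cite[Corollary 2.12]{Rudin}: \emph{a continuous linear bijection between $F$-spaces has a continuous inverse.}

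For $X \in \cSem^I$, let $\Sem(X)$ be the closure of $\{h \cdot X \mid h \in \cH\}$ in $\cSem$. In \cite{Kar} one starts from simple predictable integrands instead, and the closure is the same. Indeed, bounded pointwise convergence of scalar integrands implies $\cSem$-convergence of their integrals, by pathwise dominated convergence. The monotone class theorem then leads from bounded simple integrands to all bounded predictable ones, while unbounded simple integrands are handled by truncation.

Since $\cMloc$ is closed, $\Sem(M) \subseteq \cMloc$. The object of study is the linear map
\[
\kappa : \cSem \to \cFV^I, \qquad \kappa(Z) = ([Z, P_i]; \, i \in I) = ([Z, M_i]; \, i \in I).
\]

\subsection{Isometry for local martingale integrators}

\begin{proposition} \label{prop:mart}
The map $\kappa$ is a bijection from $\Sem(M)$ onto $\RKH(C)$, and
\begin{equation} \label{eq:isometry}
V^{\kappa(L)}(T) = [L](T), \qquad L \in \Sem(M), \quad T \in \bR_+.
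\end{equation}
\end{proposition}

\begin{proof}
Let $L \in \Sem(M)$ and $F = \kappa(L)$. For $h \in \cH$ we have $h \cdot F = [h \cdot M, L]$, so
\[
Q^F_h = [L] - [L - h \cdot M].
\]
As $L$ is a limit of processes $h \cdot M$, \eqref{eq:var} yields \eqref{eq:isometry}. Hence $\kappa(L) \in \RKH(C)$. Also, $\kappa(L) = 0$ forces $[L] = 0$, so $\kappa$ is injective on $\Sem(M)$.

Now let $F \in \RKH(C)$, and let $(h^n)$ be maximising for $F$. By the parallelogram law and \eqref{eq:var}, at every time $T \in \bQ_+$,
\[
\tfrac{1}{2} [h^n \cdot M - h^m \cdot M] = 2 Q^F_{(h^n + h^m)/2} - Q^F_{h^n} - Q^F_{h^m} \leq 2 V^F - Q^F_{h^n} - Q^F_{h^m}.
\]
The right-hand side tends to zero as $n, m \to \infty$, because $V^F(T) < \infty$. So $(h^n \cdot M)$ is Cauchy, and has a limit $L \in \Sem(M)$. Fix $i \in I$ and $a \in \bR$, and apply \eqref{eq:var} to the integrand obtained by adding $a$ to the $i$th component of $h^n$. At every time $T \in \bQ_+$, this gives
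\[
Q^F_{h^n} + 2 a \big( F_i - [h^n \cdot M, M_i] \big) - a^2 C_{ii} \leq V^F.
\]
Passing to the limit in probability with the help of \eqref{eq:KW}, we find $2 a (F_i - [L, M_i]) \leq a^2 C_{ii}$. Divide by $|a|$ and let $a \to 0$ through rationals of either sign. Then $F_i = [L, M_i]$ at rational times, and by continuity at all times. Thus $\kappa(L) = F$.
\end{proof}

It follows that $\RKH(C)$ is a vector space. Let $\RKH(C) \ni F \mapsto M^F \in \Sem(M)$ be the inverse of the linear bijection above. By \eqref{eq:isometry}, $V^F$ has the continuous version $[M^F]$, which we use from now on. The three remaining objects in the theorem are defined in \cite{Kar} by the first equality of each line below, and \eqref{eq:isometry} gives the other equalities:
\begin{equation} \label{eq:dictionary}
\begin{aligned}
\int_0^\cdot \inner{\ud F}{\ud M}_{\ud C} &:= M^F, \\
\int_0^\cdot \inner{\ud F}{\ud H}_{\ud C} &:= \tfrac{1}{4} \big( V^{F + H} - V^{F - H} \big) = [M^F, M^H], \\
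\dnorm{F}_{\RKH(C)} &:= \dnorm{(V^F)^{1/2}}_{\FV} = \dnorm{M^F}_{\cSem},
\end{aligned}
\end{equation}
for $F, H \in \RKH(C)$. The last functional generates the metric of $\RKH(C)$, so $\kappa : \Sem(M) \to \RKH(C)$ is an isometry.

\subsection{Isomorphism and the structural condition}

\begin{theorem}[Kardaras] \label{thm:main}
The map $\kappa$ sends $\Sem(P)$ into $\RKH(C)$, and each of the two conditions below implies the other:
\begin{enumerate}
\item $\kappa : \Sem(P) \to \RKH(C)$ is bijective.
\item $A \in \RKH(C)$.
\end{enumerate}
When they hold, $\kappa : \Sem(P) \to \RKH(C)$ is a linear homeomorphism, and
\begin{equation} \label{eq:repr}
\Sem(P) = \left\{ \int_0^\cdot \inner{\ud F}{\ud A}_{\ud C} + \int_0^\cdot \inner{\ud F}{\ud M}_{\ud C} \ \Big| \ F \in \RKH(C) \right\},
\end{equation}
the displayed process being the preimage of $F$.
\end{theorem}

\begin{proof}
Let $\pi(Z)$ be the local martingale part of $Z \in \cSem$. The map $\pi$ is linear and continuous, and $\pi(h \cdot P) = h \cdot M$, so it sends $\Sem(P)$ into $\Sem(M)$. Since $\kappa = \kappa \circ \pi$, Proposition \ref{prop:mart} shows that $\kappa$ sends $\Sem(P)$ into $\RKH(C)$, and that (1) holds exactly when $\pi : \Sem(P) \to \Sem(M)$ is bijective.

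\smallskip \noindent
\underline{Step 1}: Suppose that $A \in \RKH(C)$, and define
\[
\Phi(Z) = Z + [Z, M^A], \qquad Z \in \cSem.
\]
Covariations ignore finite variation terms, so the linear map $\Phi$ has inverse $Z \mapsto Z - [Z, M^A]$. Both maps are continuous by \eqref{eq:KW}. As $[M_i, M^A] = A_i$ for all $i$, we have $\Phi(h \cdot M) = h \cdot P$ for all $h \in \cH$. A homeomorphism preserves closures, so $\Phi(\Sem(M)) = \Sem(P)$. Therefore
\[
F \mapsto \Phi(M^F) = [M^F, M^A] + M^F
\]
is a linear homeomorphism of $\RKH(C)$ onto $\Sem(P)$, and its inverse is $\kappa$ because $\kappa(\Phi(M^F)) = F$. Together with \eqref{eq:dictionary}, this proves (1) and the final assertions of the theorem.

\smallskip \noindent
\underline{Step 2}: Suppose that $A \notin \RKH(C)$, so that $p := \bP[V^A(T) = \infty] > 0$ for some $T \in \bQ_+$. Let $(h^n)$ be maximising for $A$. After passing to a subsequence, $\bP[Q^A_{h^n}(T) \geq n] \geq p/2$ for all $n$. Put
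\[
U^n = [h^n \cdot M], \qquad g^n = \frac{h^n}{n + U^n} \in \cH.
\]
Then $[g^n \cdot M] = \int_0^\cdot (n + U^n)^{-2} \, \ud U^n \leq 1/n$. Since $U^n$ is nondecreasing, we also have
\[
\Var(g^n \cdot A)(T) \geq \frac{(h^n \cdot A)(T)}{n + U^n(T)} = \frac{1}{2} \, \frac{Q^A_{h^n}(T) + U^n(T)}{n + U^n(T)}.
\]
Consequently,
\begin{equation} \label{eq:gap}
[g^n \cdot M] \leq 1/n \qquad \text{and} \qquad \bP \big[ \Var(g^n \cdot A)(T) \geq 1/2 \big] \geq p/2, \qquad n \in \bN.
\end{equation}
So $\pi(g^n \cdot P) \to 0$, whereas $g^n \cdot P \not\to 0$. The continuous linear map $\pi : \Sem(P) \to \Sem(M)$ between $F$-spaces thus has no continuous inverse. By the open mapping theorem it is not bijective, and (1) fails.
\end{proof}

\section{An Application to Mathematical Finance} \label{sec:fin}

Regard $P_i$ as the cumulative change in the discounted price of asset $i$. For $h \in \cH$, the stochastic exponential $\cE(h \cdot P)$ is then a positive wealth process with unit initial capital. The next statement is the part of \cite[Theorem 3.3]{Kar} that concerns the structural condition. That theorem is phrased in terms of simple strategies and also derives the semimartingale property of prices; we do not revisit those two points.

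\begin{proposition}
For $P \in \cSem^I$, these three properties are equivalent:
\begin{enumerate}
\item $A \in \RKH(C)$.
\item There is a strictly positive local martingale $Y$ with $Y(0) = 1$ such that every $Y P_i$ is a local martingale.
\item For each $T \in \bR_+$, the set $\{ \cE(h \cdot P)(T) \mid h \in \cH \}$ is bounded in probability.
\end{enumerate}
\end{proposition}

\begin{proof}
Under (1), take $Y = \cE(-M^A)$. Then $\ud [Y, P_i] = - Y \ud A_i$, so $\ud (Y P_i) = P_i \, \ud Y + Y \ud M_i$, which gives (2).

Under (2), let $X = \cE(h \cdot P)$. Integration by parts gives
\[
\ud (Y X) = X \, \ud Y + X \sum_{i \in I} h_i \big( \ud (Y P_i) - P_i \, \ud Y \big).
\]
So $YX$ is a positive local martingale and $\bE[Y(T) X(T)] \leq 1$. As $Y(T) > 0$, (3) follows.

If (1) fails, take $T$, $p$ and $g^n$ as in \eqref{eq:gap}. Multiplying $g^n$ by a predictable sign, which does not affect \eqref{eq:gap}, we may assume that $g^n \cdot A$ is nondecreasing. Then
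\[
\log \cE \big( \sqrt{n} \, g^n \cdot P \big)(T) \geq \sqrt{n} \, \Var(g^n \cdot A)(T) + \sqrt{n} \, (g^n \cdot M)(T) - 1/2.
\]
The first term on the right is at least $\sqrt{n}/2$ with probability at least $p/2$, and the second has second moment at most one. Hence (3) fails.
\end{proof}

\end{document}
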